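\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{An elementary proof of rectifiability under the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, direct proof of Li's theorem that an $\MCP(K,N)$ space with almost everywhere finite upper $N$-density is $N$-rectifiable. It needs only textbook real analysis, and uses neither a Poincar\'e inequality nor the theory of Lipschitz differentiability spaces.
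\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on Ricci curvature can be formulated for metric measure spaces through optimal transport, as in the condition $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{sturm}. The measure contraction property $\MCP(K,N)$ of Ohta \cite{ohta} and Sturm \cite{sturm} asks for less. It only limits how quickly a set can lose measure when it is contracted to a point along geodesics. We use Ohta's formulation.

It is natural to ask when such conditions make a space rectifiable. Mondino and Naber \cite{MN} proved that the Riemannian condition $\RCD(K,N)$ does. The measure contraction property alone does not, since the Heisenberg group is unrectifiable and satisfies $\MCP(0,5)$ \cite{juillet}. That example is excluded if one requires finiteness of the upper density
\[
  \Theta^{N*}(x) = \limsup_{r \to 0} \frac{\m(B(x,r))}{r^N}.
\]
Magnabosco, Mondino and Rossi \cite{MMR} proved rectifiability under this requirement when tangents are almost everywhere unique. Li \cite{Li} then removed the assumption on tangents.

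\begin{theorem}[Li]\label{thm:main}
  Suppose that $(X,d,\m)$ satisfies $\MCP(K,N)$, where $K \in \R$ and $1 < N < \infty$, and that $\Theta^{N*} < \infty$ holds $\m$-almost everywhere. Then $N$ is an integer and $X$ is $N$-rectifiable.
\end{theorem}

The proof in \cite{Li} rests on four substantial theorems. These are Eriksson-Bique's Poincar\'e inequality for $\MCP$ spaces \cite{EB}, Cheeger's differentiation theorem \cite{cheeger}, the bound on the dimension of Cheeger charts that Bate, Kangasniemi and Orponen derive from the multilinear Kakeya inequality \cite{BKO}, and the rectifiability criterion of Bate and Li \cite{BL}. The proof below uses none of them, nor any other rectifiability criterion or Gromov--Hausdorff limit. It starts from the definition of $\MCP$ and the three classical facts listed in Section \ref{sec:prelim}.

The idea is to map $X$ into a Hilbert space by its distance functions and then to project orthogonally. A volume count shows that many geodesics from a point $x$ of finite density pass close to any given nearby point. This gives the map a lower Lipschitz bound at $x$. By the Lebesgue density theorem, the vectors tangent to the image at a typical point are closed under addition. They therefore form a linear space, and counting balls shows that its dimension is at most $N$. Velocities of geodesics are tangent vectors. Integrating them shows that projections onto subspaces of dimension at most $N$ are bi-Lipschitz on pieces that cover almost all of $X$.

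Several of these ideas come from earlier work. The volume count in Claim \ref{cl:fill} and the triangle inequality in Claim \ref{cl:embed} are a condensed form of the geometric step of \cite{Li}; related arguments appear in \cite{MMR,FT}. Colding and Naber \cite[Section 2]{CN} had used the same mechanism to embed the Reifenberg sets of noncollapsed Ricci limits in $L^2$, and our map is a variant of theirs. Claim \ref{cl:linear} is an elementary instance of Preiss's principle of moving the base point of a tangent \cite{preiss,LD}. Compare also the tangent fields that David, Eriksson-Bique and Schul \cite{DES} construct for doubling subsets of Hilbert space. Controlling a Banach space valued map through velocities of curves is an idea of Cheeger and Kleiner \cite{CK}, and the principle that an embedding forces a differentiability space to be rectifiable is developed in \cite{cheeger,CK,CES}. Our contribution is to observe that the volume count supplies both the embedding and all the curves needed to exploit it, so that no differentiable structure has to be built.

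\subsection{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ is a nonempty complete separable metric space and $\m$ is a locally finite Borel measure of full support. Balls are open. For $n \in \N$, we call $X$ \emph{$n$-rectifiable} if $\m \ll \cH^n$ and $\m$-almost all of $X$ is covered by countably many Lipschitz images of measurable subsets of $\R^n$.

Write $\Geo(X)$ for the space of constant speed minimizing geodesics $\gamma : [0,1] \to X$, $\ell(\gamma)$ for the length, and $e_t(\gamma) = \gamma(t)$. Let $s_K$ solve $s'' + Ks = 0$ with $s(0) = 0$ and $s'(0) = 1$, and put
\[
  \beta_t(r) = t\left(\frac{s_K(tr/\sqrt{N-1})}{s_K(r/\sqrt{N-1})}\right)^{N-1}, \qquad \beta_t(0) = t^N.
\]
The condition $\MCP(K,N)$ is the following. Let $x \in X$ and $0 < \m(A) < \infty$, with $A \subset B(x,\pi\sqrt{(N-1)/K})$ if $K > 0$. Then some probability measure $\Pi$ on $\Geo(X)$ satisfies
\[
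  (e_0)_*\Pi = \delta_x, \qquad (e_1)_*\Pi = \frac{\m|_A}{\m(A)}, \qquad \m(A)\,(e_t)_*\big(\beta_t(\ell(\gamma))\,d\Pi(\gamma)\big) \leq \m \quad (0 \le t \le 1).
\]
All we need to know about $\beta$ is that
\[
  \lambda(\rho) := \inf\{t^{-N}\beta_t(r) : 0 < t \leq 1,\ 0 \leq r < \rho\} \longrightarrow 1 \qquad \text{as } \rho \to 0,
\]
which holds because $s_K(u)/u \to 1$ as $u \to 0$.

We use the following classical facts.
\begin{enumerate}[label=(\alph*)]
  \item\label{it:density} If $\m(B(x,2r)) \leq C\m(B(x,r)) < \infty$ for all $x$ and all $r$ below a fixed scale, then almost every point $x$ of a Borel set $E$ is a \emph{density point} of $E$, meaning that $\m(B(x,r) \setminus E) = o(\m(B(x,r)))$ as $r \to 0$ \cite[Section 3.4]{HKST}.
  \item\label{it:curve} A Lipschitz curve in a Hilbert space is differentiable almost everywhere and is the integral of its derivative \cite[Chapter 5]{BenL}.
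  \item\label{it:proj} If $H$ is a complete separable metric space, the projection to $X$ of a Borel subset of $X \times H$ is $\m$-measurable \cite[Section 2.2]{federer}.
\end{enumerate}

\subsection{AI use disclosure}
The argument and the text of this note were produced by Claude, an AI system, starting from \cite{Li}. They have not been refereed.

\section{Proof of main theorem}

We begin with the immediate consequences of $\MCP(K,N)$. Fix $R > 0$ with $\lambda(R) \geq \frac12$, and with $R < \pi\sqrt{(N-1)/K}$ if $K > 0$. Comparing total masses in the definition gives $\frac12 t^N\m(A) \leq \m(B(x,t\rho))$ whenever $\rho \le R$, $0 < t \le 1$ and $A \subset B(x,\rho)$ has finite measure. Exhausting the ball by such sets, we obtain
\begin{equation}\label{eq:BG}
  \tfrac12 t^N \m(B(x,\rho)) \leq \m(B(x,t\rho)).
\end{equation}
Hence balls of radius $R$ have finite measure, $\Theta^{N*} > 0$ everywhere, and \ref{it:density} applies. For $\rho \leq R$, let $\Pi_{x,\rho}$ be a measure given by the definition for $A = B(x,\rho)$. We regard it as a measure on the geodesics that start at $x$ and have length less than $\rho$. For Borel $E \subset X$ and $0 < t \leq 1$ it satisfies
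\begin{equation}\label{eq:MCP}
  \lambda(\rho)\, t^N\, \m(B(x,\rho))\; \Pi_{x,\rho}\{\gamma : \gamma(t) \in E\} \leq \m(E \cap B(x,t\rho)).
\end{equation}
If $d(x,z) \leq r \leq R/3$ and $0 < \eta \leq 1$, then $B(z,\eta r) \subset B(x,2r) \subset B(z,3r)$, so \eqref{eq:BG} gives
\begin{equation}\label{eq:share}
  \m(B(z,\eta r)) \geq \tfrac12 (\eta/3)^N\, \m(B(x,2r)).
\end{equation}
In particular,
\begin{equation}\label{eq:porous}
  \dist(z,E) = o(d(x,z)) \quad \text{as } z \to x, \qquad \text{if $x$ is a density point of $E$.}
\end{equation}

The first claim says that a definite proportion of the geodesics from $x$ pass close to any given nearby point.

\begin{claim}\label{cl:fill}
  Let $\Theta^{N*}(x) < \infty$ and $0 < \eta \leq 1$. There are $\rho \in (0,R]$ and $a, r_0 > 0$ such that, whenever $0 < r = d(x,z) < r_0$, the set
  \[
    \Gamma_z = \{\gamma : \gamma(2r/\rho) \in B(z,\eta r)\}
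  \]
  satisfies $\Pi_{x,\rho}(\Gamma_z) \geq a$.
\end{claim}

\begin{proof}
  Put $\theta = \Theta^{N*}(x) \in (0,\infty)$ and $\kappa = 1 - \frac12(\eta/3)^N < 1$. Choose $\rho \leq R$ such that
  \[
    \theta' := \lambda(\rho)\rho^{-N}\m(B(x,\rho)) > \kappa\theta.
  \]
  For small $r$, apply \eqref{eq:MCP} with $t = 2r/\rho$ and $E = X \setminus B(z,\eta r)$, and then \eqref{eq:share}:
  \[
    \theta'(2r)^N \big(1 - \Pi_{x,\rho}(\Gamma_z)\big) \leq \m\big(B(x,2r) \setminus B(z,\eta r)\big) \leq \kappa\, \m(B(x,2r)).
  \]
  Thus $1 - \Pi_{x,\rho}(\Gamma_z) \leq \kappa\theta/\theta' + o(1)$ as $r \to 0$, and $\kappa\theta/\theta' < 1$.
\end{proof}

Fix $x_0 \in X$ and a Borel probability measure $\mu$ with the same null sets as the $\sigma$-finite measure $\m$. Let $H$ be the separable real Hilbert space $L^2(\mu)$, and define the $1$-Lipschitz map
\[
  \Phi : X \to H, \qquad \Phi(x) = d(x,\cdot) - d(x_0,\cdot).
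\]

\begin{claim}\label{cl:embed}
  If $\Theta^{N*}(x) < \infty$, there is $c(x) \in (0,1]$ such that $\|\Phi(z) - \Phi(x)\| \geq c(x)\,d(x,z)$ for all $z \in X$.
\end{claim}

\begin{proof}
  Write $r = d(x,z) > 0$ and $S_z = \{p : |d(x,p) - d(z,p)| \geq r/2\}$. It suffices to bound $\mu(S_z)$ from below independently of $z$. Apply Claim \ref{cl:fill} with $\eta = 1/4$. If $r \geq r_0$, then $S_z$ contains $B(x,r_0/4)$. If $r < r_0$ and $\gamma \in \Gamma_z$, then $q = \gamma(2r/\rho)$ lies on a geodesic from $x$ to $p = \gamma(1)$, so
  \[
    d(x,p) - d(z,p) \geq d(x,q) - d(z,q) \geq r - 2d(z,q) \geq r/2.
  \]
  Hence $S_z$ has measure at least $a$ with respect to the probability measure $(e_1)_*\Pi_{x,\rho}$. This measure does not depend on $z$ and is absolutely continuous with respect to $\mu$, so $\mu(S_z)$ is bounded from below.
\end{proof}

Put $Y = \Phi(X)$, and fix a countable dense set $D \subset H$. For every $x \in X$, define the set of tangent vectors
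\[
  V_x = \{v \in H : \dist(\Phi(x) + tv, Y) = o(|t|) \text{ as } t \to 0\}.
\]
Here $t$ takes both signs, so $V_x$ is closed under multiplication by real scalars.

\begin{claim}\label{cl:linear}
  For $\m$-almost every $x$, the set $V_x$ is a linear subspace of dimension at most $N$.
\end{claim}

\begin{proof}
  For $u \in D$ and rational $\epsilon,\delta > 0$, consider the closed set
  \[
    E_{u,\epsilon,\delta} = \{y \in X : \dist(\Phi(y) + tu, Y) \leq \epsilon|t| \text{ whenever } |t| < \delta\}.
  \]
  Almost every $x$ has $\Theta^{N*}(x) < \infty$ and is a density point of each of these countably many sets that contains it. Fix such an $x$ and let $c = c(x)$.

  Let $v,w \in V_x$. Choose $z_t \in X$ with $\Phi(z_t) = \Phi(x) + tv + o(|t|)$. Claim \ref{cl:embed} gives $d(x,z_t) = O(|t|)$. Given a rational $\epsilon > 0$, take $u \in D$ with $\|u - w\| < \epsilon$. Then $x \in E_{u,\epsilon,\delta}$ for some $\delta$, and \eqref{eq:porous} provides $y_t \in E_{u,\epsilon,\delta}$ with $d(y_t,z_t) = o(|t|)$. Therefore
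  \[
    \dist(\Phi(x) + tv + tw, Y) \leq \dist(\Phi(y_t) + tu, Y) + \epsilon|t| + o(|t|) \leq 2\epsilon|t| + o(|t|).
  \]
  As $\epsilon$ is arbitrary, $v + w \in V_x$. So $V_x$ is a linear subspace.

  Suppose that it contains $k \geq 1$ orthonormal vectors. Their combinations with coefficients in $\{1,\dots,M\}$ are $M^k$ vectors $v_i \in V_x$ of norm at most $kM$, at mutual distances at least $1$. For small $t > 0$, choose $z_i \in X$ with $\|\Phi(z_i) - \Phi(x) - tv_i\| < t/4$. The balls $B(z_i,t/4)$ are disjoint because $\Phi$ is $1$-Lipschitz, and $d(x,z_i) \leq r := 2kMt/c$ by Claim \ref{cl:embed}. These balls lie in $B(x,2r)$, so summing \eqref{eq:share} with $\eta = c/(8kM)$ gives
  \[
    M^k \leq 2\,(24kM/c)^N.
  \]
  Letting $M \to \infty$ shows that $k \leq N$.
\end{proof}

Let $n = \lfloor N \rfloor$, and let $\cW$ be the countable family of subspaces spanned by at most $n$ vectors of $D$. For $W \in \cW$, write $P_W$ and $Q_W$ for the orthogonal projections onto $W$ and $W^\perp$. The maps $P_W \circ \Phi$ will be our charts.

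\begin{claim}\label{cl:chart}
  For $\m$-almost every $x$ there are $W \in \cW$ and $j \in \N$ such that
  \begin{equation}\label{eq:chart}
    \|P_W(\Phi(z) - \Phi(x))\| \geq d(x,z)/j \qquad \text{for all } z \in B(x,1/j).
  \end{equation}
\end{claim}

\begin{proof}
  For $W \in \cW$ and rational $\epsilon > 0$, let
  \[
    F_{W,\epsilon} = \{y \in X : \|Q_W v\| \leq \epsilon\|v\| \text{ for all } v \in V_y\}.
  \]
  The set $\{(y,v) : v \in V_y\}$ is Borel, since $\dist(\Phi(y) + tv,Y)$ is continuous in $(y,v,t)$. Hence the complement of $F_{W,\epsilon}$ is measurable by \ref{it:proj}, and after deleting a null set from $F_{W,\epsilon}$ we may assume that it is Borel. For each $\epsilon$, the sets $F_{W,\epsilon}$ cover almost all of $X$: use Claim \ref{cl:linear} and approximate an orthonormal basis of $V_y$ by vectors of $D$. So for almost every $x$ we have $\Theta^{N*}(x) < \infty$, and we can choose first $\epsilon \leq c(x)/6$ and then $W$ so that $x$ is a density point of $F = F_{W,\epsilon}$.

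  Apply Claim \ref{cl:fill} at $x$ with $\eta = \epsilon$. Since $\m(B(x,s\rho) \setminus F) = o(s^N)$, inequality \eqref{eq:MCP} shows that $\Pi_{x,\rho}\{\gamma : \gamma(s) \notin F\} \to 0$ as $s \to 0$. By Fubini's theorem,
  \[
    \int \big|\{s \in [0,t] : \gamma(s) \notin F\}\big| \, d\Pi_{x,\rho}(\gamma) = o(t).
  \]
  Let $r = d(x,z) > 0$ and $t = 2r/\rho$. Because $\Pi_{x,\rho}(\Gamma_z) \geq a$, once $r$ is small enough there is a geodesic $\gamma \in \Gamma_z$ with $|\{s \in [0,t] : \gamma(s) \notin F\}| \leq \epsilon t$.

  The curve $\sigma = \Phi \circ \gamma$ is $\rho$-Lipschitz and lies in $Y$. If it is differentiable at $s \in (0,1)$, then $\sigma'(s) \in V_{\gamma(s)}$ by the definition of this set. Thus $\|Q_W\sigma'(s)\|$ is at most $\epsilon\rho$ when $\gamma(s) \in F$, and at most $\rho$ otherwise. By \ref{it:curve},
  \[
    \|Q_W(\Phi(z) - \Phi(x))\| \leq d(z,\gamma(t)) + \int_0^t \|Q_W\sigma'(s)\|\,ds \leq \epsilon r + \epsilon\rho t + \rho\epsilon t = 5\epsilon r.
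  \]
  Claim \ref{cl:embed} gives $\|\Phi(z) - \Phi(x)\| \geq 6\epsilon r$, so $\|P_W(\Phi(z) - \Phi(x))\| \geq \epsilon r$. This proves \eqref{eq:chart} for large $j$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. For fixed $W$ and $j$, the points $x$ satisfying \eqref{eq:chart} form a closed set. Write it as a countable union of closed sets of diameter less than $1/j$. On each of these, $P_W \circ \Phi$ is a bi-Lipschitz map onto a complete, hence closed, subset of $W$, and $\dim W \leq n$. By Claim \ref{cl:chart}, almost all of $X$ is therefore covered by countably many Lipschitz images of closed subsets of $\R^n$.

Next, almost every point belongs to one of the sets $X_j = \{x : \m(B(x,r)) \leq jr^N \text{ for all } r < 1/j\}$. A set $S$ of diameter less than $1/j$ that meets $X_j$ has outer $\m$-measure at most $j(\operatorname{diam} S)^N$. It follows that $\m \ll \cH^N$.

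If $n < N$, the Lipschitz images above would be $\cH^N$-null, and we would get $\m(X) = 0$, which is impossible. Hence $N = n$, and $X$ is $N$-rectifiable. \qed

\end{document}
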